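# Efficient rank estimation in censored transformation models without tail conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study semiparametric transformation models for right-censored data whose core model has a positive continuous hazard rate. We construct rank estimators of the Euclidean parameter and of finitely many values of the transformation. They are asymptotically efficient at every distribution at which the parameter is identifiable and the information is finite and nonsingular. Identifiability and nonsingularity are also necessary. The censoring distribution is arbitrary, follow-up is not truncated, covariates and hazards may be unbounded, and no preliminary estimator is assumed.

## 1. Introduction

In a transformation model, the cumulative hazard function of a failure time $T$ given a covariate $Z=z$ is

$$H(t|z)=A(\Gamma(t),\theta,z).\tag{1.1}$$

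Here $A$ is a known parametric family of cumulative hazards (the core model), $\theta$ is Euclidean, and $\Gamma$ is an unknown increasing function. Familiar instances are

(i) the proportional hazards and proportional odds models;

(ii) frailty models, with known or unknown frailty parameter;

(iii) linear transformation models with normal, $t$ or other errors.

For uncensored data, Bickel [1], Bickel and Ritov [2] and Klaassen [11] developed the efficiency theory of rank procedures under regularity conditions on the core model, using Sturm–Liouville equations. Hoff and Basu [9] recently studied rank likelihoods for ordinal data in the normal model. The main obstacle to a general theory is the behaviour of $\Gamma$ in the tails. For linear transformation models, Tong *et al.* [15] proved asymptotic normality of the maximum likelihood estimator under conditions on the error distribution, while Li *et al.* [13] censor the response at both ends.

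For censored data, the likelihood theory of Murphy *et al.* [14], Kosorok *et al.* [12] and Zeng and Lin [17] works on an interval at whose end a positive fraction of subjects is still at risk. Dabrowska [4, Proposition 2.2] proved asymptotic normality of a class of rank M-estimators on such an interval. She assumed bounded covariates and a twice differentiable core hazard lying between positive constants, possibly after a change of time scale. Her estimator is either a root of a score equation in a shrinking ball around the true value or an update of a given $\sqrt n$-consistent estimator. In [5] she derived the information bound on the whole support, assuming an integrability condition and a hazard that is finite and positive at the origin. The bound is attained there when the endpoint of the support is an atom of the censoring distribution, and the case of a continuity point is left open.

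This paper removes these restrictions. For every core model with a positive continuous hazard (Condition 2.1), we give one estimator that attains the information bound of the full, untruncated experiment. In the linear transformation model, for example, it suffices that the error density is positive with finite Fisher information and that the covariate has a finite, nonsingular covariance matrix.

The estimator corrects a preliminary fit by a linear combination of martingale residuals of the kind used by Chen *et al.* [3]. The coefficients solve a convex program. This device and its analysis by duality come from minimax linear estimation (Donoho [6], Hirshberg and Wager [8]), and we split the sample as in Klaassen [10]. Two further arguments deal with the tails. A comparison inequality, which uses only the monotonicity of $A$, replaces Gronwall's inequality at the origin. A compactness lemma then shows that the program loses no information at either end. No Fredholm or Sturm–Liouville equation has to be solved.

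Section 2 states the results, Section 3 gives examples, and Section 4 lists what remains open. The proofs occupy Sections 5–8.

## 2. Main results

### 2.1. The model

**Condition 2.0.** The data are iid copies of $(X,\delta,Z)=(T\wedge C,1(T\le C),Z)$, where $T$ and $C$ are independent given $Z$. The covariate has law $\mu$ on a Borel set $\mathcal Z\subset R^p$. Model (1.1) holds at $(\theta_0,\Gamma_0)$, where $\theta_0$ lies in an open set $\Theta\subset R^d$. The function $\Gamma_0$ is continuous, vanishes at $0$, and is strictly increasing as long as it is finite. Finally, $P(X<\infty)=1$ and $P(X>0)>0$.

**Condition 2.1.** We have $A(x,\theta,z)=\int_0^x\alpha(v,\theta,z)dv$ with $\alpha$ Borel, and the derivative $\dot A=\partial A/\partial\theta$ exists. As $z$ ranges over any bounded subset of $\mathcal Z$:

(i) on compact subsets of $(0,\infty)\times\Theta$, the functions $\alpha(\cdot,\cdot,z)$ are equicontinuous, uniformly bounded and uniformly bounded away from $0$;

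(ii) on compact subsets of $[0,\infty)\times\Theta$, the functions $A(\cdot,\cdot,z)$ and $\dot A(\cdot,\cdot,z)$ are equicontinuous;

(iii) $A(x,\theta,z)\to\infty$ as $x\to\infty$, uniformly in $z$ and locally uniformly in $\theta$.

If $\mathcal Z$ is closed, it is enough that $\alpha>0$, that $\alpha$, $A$ and $\dot A$ are jointly continuous on their domains, and that $A(\infty,\theta,z)=\infty$. Condition 2.1 of [4] also implies Condition 2.1.

Our estimators depend on the times only through their ranks. In the analysis we may therefore replace $X$ by $\Gamma_0(X)$, and **from now on $\Gamma_0(t)=t$**. An omitted argument $\theta$ means $\theta_0$.

### 2.2. The information bound

Put $N(t)=\delta1(X\le t)$, $Y(t)=1(X>t)$ and $M(t)=N(t)-A(X\wedge t,Z)$. Let $y(t,z)=P(X>t|Z=z)$, $\tau(z)=\sup\{t:y(t,z)>0\}$ (with $\sup\emptyset=0$), and $\tau_0=\operatorname{ess\,sup}\tau(Z)$.

The measure $Q(dt,dz)=y(t,z)\alpha(t,z)\,dt\,\mu(dz)$ is the law of $(X,Z)$ on the event $\{\delta=1\}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(Q)$. Then $E(\int g\,dM)^2=\|g\|^2$ and

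$$\langle g,1_B1_{(s,t]}\rangle=E\Big[1_B(Z)Y(s)\int_s^{X\wedge t}(g\alpha)(v,Z)\,dv\Big].\tag{2.1}$$

Let $\mathcal T$ consist of those $g\in L_2(Q)$ for which some function $\gamma_g$ on $(0,\tau_0)$ satisfies

$$\int_0^t(g\alpha)(v,z)\,dv=\gamma_g(t)\alpha(t,z),\qquad 0<t<\tau(z),\quad\mu\text{ a.e. }z.\tag{2.2}$$

For smooth $\alpha$ these are the usual transformation scores $\gamma'+\gamma\,\partial_t\log\alpha$. The function $\gamma_g$ is unique and continuous. The space $\mathcal T$ is closed, because a convergent sequence in $L_2(Q)$ has a subsequence along which the left side of (2.2) converges for all $t<\tau(z)$ and almost all $z$. Since $y$ is nonincreasing in $t$,

$$|\gamma_g(t)|\,E[1_B(Z)Y(t)\alpha(t,Z)]\le\|g\|\,Q((0,t]\times B)^{1/2}.\tag{2.3}$$

**Condition 2.2.**

(i) *Finite information.* We have $\dot A(t,z)=\int_0^t(\dot\ell\alpha)(v,z)dv$, where the components of $\dot\ell$ are in $L_2(Q)$.

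(ii) *Identifiability.* If $\theta\in\Theta$ and a continuous nondecreasing $\Gamma$ satisfy $A(\Gamma(t),\theta,z)=A(t,z)$ for $t<\tau(z)$ and $\mu$ a.e. $z$, then $\theta=\theta_0$.

(iii) *Nonsingularity.* The matrix $I_*=\langle\ell^*,\ell^{*T}\rangle$ is nonsingular, where $\ell^*$ is the projection of $\dot\ell$ onto $\mathcal T^\perp$.

Part (ii) says that the law of the data determines $\theta$. Part (iii) fails exactly when, for some $a\ne0$, the ratio $a^T\dot A(t,z)/\alpha(t,z)$ does not depend on $z$ on the set $\{t<\tau(z)\}$.

Let $\psi(\theta,\Gamma)$ be a coordinate of $\theta$, or the value $\Gamma(t^*)$ at a point $t^*\in(0,\tau_0)$. Put $\mathcal S=\{a^T\dot\ell+g:a\in R^d,\ g\in\mathcal T\}$. By Condition 2.2(iii) and (2.3), there is a unique $h_\psi\in\mathcal S$ with

$$\langle h_\psi,a^T\dot\ell+g\rangle=\psi(a,\gamma_g),\qquad a\in R^d,\ g\in\mathcal T.$$

For the coordinates of $\theta$, these functions form the vector $I_*^{-1}\ell^*$.

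### 2.3. A preliminary estimate

Let $B_1,B_2,\dots$ be the intersections of $\mathcal Z$ with the closed rational boxes. Let $\Theta_1\subset\Theta_2\subset\cdots$ be compact sets whose interiors exhaust $\Theta$. For an integer $k$, put $\bar B=B_1\cup\dots\cup B_k$ and choose:

- $x_k\in(0,1/k)$ such that $A+|\dot A|\le k^{-10}$ on $[0,2x_k]\times\Theta_k\times\bar B$;
- $\Lambda=\Lambda_k\ge1/x_k$ bounding $\alpha$, $1/\alpha$ and $|\dot A|$ on $[x_k/2,k+1]\times\Theta_k\times\bar B$;
- a modulus of continuity $\omega_k$ in $(x,\theta)$ for $\alpha$ and $\dot A$ on that set, uniform in $z$.

Let $k=k_n\to\infty$ so slowly that

$$\Lambda_k^r\{\omega_k(n^{-1/4})+n^{-1}\}\to0\quad\text{for every }r.\tag{2.4}$$

One may take the largest $k\le n$ for which the left side, with $r=k$, is at most $1$. All these choices depend on the core model only.

Divide the sample into consecutive parts of sizes $m=\lfloor n/k\rfloor$, $m$ and $n-2m$, with empirical measures $\mathbb P_1,\mathbb P_2,\mathbb P_3$. Define the residuals

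$$U_{jt}(\theta,\Gamma)=1_{B_j}(Z)\{N(t)-A(\Gamma(X\wedge t),\theta,Z)\}.$$

Consider pairs $(\theta,\Gamma)$ in which $\theta\in\Theta_k$ and $\Gamma$ is a nondecreasing right-continuous step function, with $\Gamma(0)=0$ and jumps only at times in the first subsample. Call such a pair *admissible* if, for all $j\le k$ and $t\ge0$,

$$\sqrt m\,|\mathbb P_1U_{jt}(\theta,\Gamma)|\le\begin{cases}k^{-4}&\text{if }\Gamma(t)<2x_k,\\ k&\text{otherwise.}\end{cases}\tag{2.5}$$

Let $(\tilde\theta,\tilde\Gamma)$ be an admissible pair with $\tilde\theta\in\Theta_l$ for the smallest possible $l$. It is selected as a measurable function of the ranks, indicators and covariates of the first subsample. Put

$$I=\{t:x_k\le\tilde\Gamma(t)\le k,\ \mathbb P_1[1_{\bar B}Y(t)]\ge1/k\},\qquad s_0=\min I,$$

$$\tilde\alpha(t,z)=\alpha(\tilde\Gamma(t),\tilde\theta,z),\qquad\bar\alpha=\mathbb P_1[1_{\bar B}Y(s_0)\tilde\alpha(s_0,Z)].$$

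The set $I$ is an interval, almost surely contained in $(0,\tau_0)$.

**Proposition 2.1.** *Assume Conditions 2.0–2.2 and fix $b<\tau_0$. With probability tending to one, admissible pairs exist and*

(i) $|\tilde\theta-\theta_0|\le k^2m^{-1/2}$;

(ii) $[3x_k/2,b]\subset I\subset[x_k/2,k+1]$ *and* $\sup_{t\in I}|\tilde\Gamma(t)-t|\le6\Lambda^6m^{-1/2}$;

(iii) $\bar\alpha\,|\tilde\Gamma(s_0)-s_0|\le7k^{-3}m^{-1/2}$.

### 2.4. Efficient estimation

Let $S$ consist of $s_0$, the times of the second subsample that lie in $I$, and $t^*$ if $\psi=\Gamma(t^*)$. For $u=(a,\gamma)$, where $a\in R^d$ and $\gamma$ is a function of time, put

$$\tilde D_u(t,z)=a^T\dot A(\tilde\Gamma(t),\tilde\theta,z)+\gamma(t)\tilde\alpha(t,z),$$

$$\tilde V_{js}(u)=1_{B_j}(Z)Y(s_0)\{\tilde D_u(X\wedge s,Z)-\tilde D_u(s_0,Z)\}.$$

For coefficients $w=(w_{js}:j\le k,\ s\in S)$, set $h_w(t,z)=\sum w_{js}1_{B_j}(z)1_{(s_0,s]}(t)$. Let $(\hat w,\hat c)$ minimize the norm

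$$\mathcal N(w,c)=\{\mathbb P_2[\delta h_w(X,Z)^2]\}^{1/2}+k^{-1}\Big(|c|+\sum|w_{js}|\Big)\tag{2.6}$$

subject to

$$\sum w_{js}\mathbb P_2\tilde V_{js}(u)+c\,\bar\alpha\,\gamma(s_0)=\psi(u)\qquad\text{for all }u\in R^d\times R^S.\tag{2.7}$$

This is a finite-dimensional convex program. Among its solutions we take the one of least Euclidean length. The estimator is

$$\hat\psi=\psi(\tilde\theta,\tilde\Gamma)+\sum\hat w_{js}\,\mathbb P_3(U_{js}-U_{js_0})(\tilde\theta,\tilde\Gamma).\tag{2.8}$$

We put $\hat\psi=0$ if any step is undefined. The constraint (2.7) cancels the first-order effect of the preliminary error, except for the error at $s_0$, which is controlled by Proposition 2.1(iii).

The next proposition is the main result.

**Proposition 2.2.** *Under Conditions 2.0–2.2, we have $\|h_{\hat w}-h_\psi\|\to_P0$ and*

$$\sqrt n\{\hat\psi-\psi(\theta_0,\Gamma_0)\}=n^{-1/2}\sum_{i=1}^n\int h_\psi(t,Z_i)M_i(dt)+o_P(1).\tag{2.9}$$

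*In particular, $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,I_*^{-1})$, jointly with the normalized estimates of any finite number of values $\Gamma_0(t)$, $0<t<\tau_0$. The asymptotic variance $\|h_\psi\|^2$ is consistently estimated by $\mathbb P_2[\delta h_{\hat w}^2]$.*

To state optimality, say that a sequence of laws $P_n$ of one observation *has score* $f\in L_2(Q)$ if

$$\sum_{i=1}^n\log\frac{dP_n}{dP}(X_i,\delta_i,Z_i)=n^{-1/2}\sum_{i=1}^n\int f\,dM_i-\tfrac12\|f\|^2+o_P(1).\tag{2.10}$$

The censoring law and $\mu$ are held fixed unless stated otherwise. We need the usual regularity of the parametric model in which $\Gamma$ is known.

**Condition 2.3.** For each $a\in R^d$, the laws with parameters $(\theta_0+n^{-1/2}a,\Gamma_0)$ have score $a^T\dot\ell$.

**Proposition 2.3.** *Assume Conditions 2.0, 2.1, 2.2(i) and 2.3.*

(i) *Let $a\in R^d$ and $g\in\mathcal T$ with $\gamma_g\le0$. There are increasing bijections $\Gamma_n$ of $[0,\infty)$ such that $(\theta_0+n^{-1/2}a,\Gamma_n)$ has score $a^T\dot\ell+g$ and $\sqrt n\{\Gamma_n(t)-t\}\to\gamma_g(t)$ on $(0,\tau_0)$. These scores form a convex cone that spans $\mathcal S$.*

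(ii) *If Conditions 2.2(ii) and (iii) hold, the estimators (2.8) are regular and asymptotically efficient, in the sense of the convolution and local asymptotic minimax theorems.*

(iii) *If $I_*$ is singular, no regular estimator of $\theta$ exists.*

## 3. Examples

In both examples we assume that $E|Z|^2<\infty$ and that the law of $Z$ given $C>0$ is not carried by an affine hyperplane. The second assumption is needed for identifiability. The censoring is otherwise arbitrary, and $C=\infty$ is allowed.

**Example 3.1.** *Linear transformation models.* Let $\log\Gamma(T)=-\theta^TZ+\varepsilon$, where $\varepsilon$ is independent of $Z$. Suppose that $\varepsilon$ has a known, positive, absolutely continuous density $f$ with $\int f'^2/f<\infty$, and let $\lambda$ be its hazard rate. Then

$$\alpha=x^{-1}\lambda(\log x+\theta^Tz),\qquad\dot A=z\,\lambda(\log x+\theta^Tz)=zx\alpha .$$

Since $f'$ is integrable, $\lambda(-\infty)=0$, and Condition 2.1 follows. Condition 2.2(i) follows from the identity $\int(\lambda'/\lambda)^2f=\int f'^2/f$ of Efron and Johnstone [7]. Condition 2.3 holds because location regression models with finite information are differentiable in quadratic mean, and censoring preserves this property.

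The equation in Condition 2.2(ii) reads $\Gamma(t)=t\exp\{(\theta_0-\theta)^Tz\}$, which forces $\theta=\theta_0$. The ratio $a^T\dot A/\alpha=t\,a^Tz$ is free of $z$ only for $a=0$. Hence $\hat\theta$ is efficient, with no further condition on the tails of $f$.

This covers normal, logistic, Laplace, Cauchy and extreme value errors. For normal errors the hazard ratios are unbounded near the origin, so no change of time scale yields the conditions of [4] or [5].

**Example 3.2.** *Gamma frailty with unknown variance.* Let $A=\eta^{-1}\log(1+\eta xe^{\beta^Tz})$ and $\theta=(\eta,\beta)$, where $\eta>0$ and $\beta_0\ne0$. Estimation of $\eta$ from ranks is raised as a question in [4]; likelihood estimation on a bounded interval with bounded covariates is treated in [12].

Condition 2.1 is immediate. The components of $\dot\ell$ are bounded by $1/\eta_0$ and $|z|$, and Conditions 2.2(i) and 2.3 follow from the continuity of the Fisher information.

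Put $r=e^{\beta_0^Tz}$. Letting $t\downarrow0$ in Condition 2.2(ii) gives $\beta=\beta_0$, and then

$$\Gamma(t)=t+(\eta-\eta_0)rt^2/2+O(t^3).$$

Since $r$ is not constant, $\eta=\eta_0$. Similarly, $a^T\dot A/\alpha=t\,a_\beta^Tz-a_\eta rt^2/2+O(t^3)$ is free of $z$ only for $a=0$. Thus $(\eta,\beta)$ is efficiently estimable from the ranks.

## 4. Discussion

Within the class of core models described by Condition 2.1, and at points where the parametric model is regular, Propositions 2.2 and 2.3 settle the existence of efficient estimators. They cover uncensored data and the continuity-point case left open in [5]. Since $I_*$ is the information in the whole sample, the asymptotic covariance of $\hat\theta$ is no larger than that of any regular estimator that uses a truncated time interval.

Three limitations remain.

- We do not know whether continuity and positivity of the core hazard can be dropped.
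- For $\Gamma$ we prove only finite-dimensional convergence. Under the stronger conditions of [4], Proposition 2.1(iv) of that paper applies to $\hat\theta$ and gives weak convergence of the plug-in transformation estimate as a process.
- The tuning in (2.4) is designed for generality rather than for small samples. We make no claim about the maximum likelihood estimator under these conditions.

## 5. Some auxiliary results

The first lemma is the comparison inequality.

**Lemma 5.1.** *Let $\mathbb P$ be an empirical measure and $0\le s<t$. Suppose that, for each $v$, the function $D(v,\cdot)$ is either nonnegative or nonpositive. Put $R(v)=\mathbb P[1_B(Z)Y(s)D(X\wedge v,Z)]$. Then*

$$\mathbb P[1_B(Z)Y(t)|D(t,Z)|]\le2\max|R(v)|,$$

*where $v$ ranges over $t$ and the sample times in $(s,t)$.*

*Proof.* Assume that $D(t,\cdot)\ge0$; the other case is symmetric. If $D(v,\cdot)\ge0$ at all sample times in $(s,t)$, the left side is at most $R(t)$. Otherwise let $v$ be the last such time at which this fails, so that $D(v,\cdot)\le0$. Then

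$$R(t)-R(v)=\mathbb P[1_BY(v)\{D(X\wedge t,Z)-D(v,Z)\}]\ge\mathbb P[1_BY(t)D(t,Z)].\qquad\square$$

**Lemma 5.2.** *Let $D(\cdot,z)$ be continuous on $[s,\tau(z))$, with $D(s,z)=0$. Suppose that $1_{B_j}(Z)Y(s)D(X\wedge t,Z)$ is integrable with mean zero for all $j$ and all $t\in(s,\tau_0)$. Then $D(t,z)=0$ for $s\le t<\tau(z)$ and $\mu$ a.e. $z$.*

*Proof.* The boxes form a generating $\pi$-system. Hence, for almost all $z$, $E[Y(s)D(X\wedge t,z)|Z=z]$ vanishes at rational $t$, and by continuity at all $t\in(s,\tau(z))$. Suppose that $D(t,z)>0$, and let $v$ be the last zero of $D(\cdot,z)$ before $t$. Subtracting the equations at $t$ and $v$ gives

$$0=E[Y(v)D(X\wedge t,z)|Z=z]\ge y(t,z)D(t,z)>0,$$

a contradiction. Negative values are excluded in the same way. $\square$

Call a sequence of empirical measures *consistent* if, for each $j$, it converges to $P$ uniformly over the functions $1_{B_j}(Z)1(X\in J)F$. Here $J$ is any interval, and $F$ is either $\delta$ or one of $\alpha,A,\dot A$ evaluated at $(x,\theta,Z)$, with $(x,\theta)$ in a fixed compact subset of its domain. By equicontinuity and the Glivenko–Cantelli theorem, $\mathbb P_1$ and $\mathbb P_2$ are almost surely consistent.

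Approximation by step functions extends this convergence in two ways. We may replace $x$ by a monotone or continuous function of $X$ with values in such a compact set, and we may multiply by a continuous function of $X$ on a compact interval. Also, the sample times of a consistent sequence become dense in $(0,\tau_0)$.

**Lemma 5.3.** *Let $\mathbb P^n$ be consistent. Let $S_n$ be sets with least elements $s_n\to0$ such that, for each $b<\tau_0$, $S_n$ eventually contains all sample times in $(s_n,b]$. Let $\gamma_n$ and $\alpha_n>0$ be functions on $S_n$ and $S_n\times\mathcal Z$. Suppose that $\alpha_n-\alpha\to0$ uniformly on $(S_n\cap K)\times B_j$, for all $j$ and all compact $K\subset(0,\tau_0)$. Put*

$$r_{nj}(t)=\mathbb P^n[1_{B_j}Y(s_n)\gamma_n(X\wedge t)\alpha_n(X\wedge t,Z)].$$

*Assume that, for some $g\in L_2(Q)$, all $j$ and all $b<\tau_0$,*

$$\sup_{t\in S_n,\ t\le b}|r_{nj}(t)-\langle g,1_{B_j}1_{(0,t]}\rangle|\to0.$$

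*Then $g\in\mathcal T$, and $\gamma_n-\gamma_g\to0$ uniformly on $S_n\cap K$ for every such $K$.*

*Proof.* By Lemma 5.1,

$$|\gamma_n(t)|\,\mathbb P^n[1_{B_j}Y(t)\alpha_n(t,Z)]\le2\sup_{v\in S_n,\,v\le t}|r_{nj}(v)|.\tag{5.1}$$

Given a compact interval $K$, choose $j$ with $P(Z\in B_j,X>\max K)>0$. Then (5.1) shows that the $\gamma_n$ are eventually uniformly bounded on $K$.

For $s<t$ in $S_n\cap K$,

$$\begin{aligned}&\mathbb P^n[1_{B_j}Y(s)\{\gamma_n(X\wedge t)-\gamma_n(s)\}\alpha_n(X\wedge t,Z)]\\&\quad=r_{nj}(t)-r_{nj}(s)-\gamma_n(s)\mathbb P^n[1_{B_j}Y(s)\{\alpha_n(X\wedge t,Z)-\alpha_n(s,Z)\}].\end{aligned}$$

The right side is uniformly small when $t-s$ is small and $n$ is large. Apply Lemma 5.1 to $D(v,z)=\{\gamma_n(v)-\gamma_n(s)\}\alpha_n(v,z)$. It shows that the $\gamma_n$ are asymptotically equicontinuous on $K$. So every subsequence has a further subsequence converging locally uniformly to a continuous function $\gamma$ on $(0,\tau_0)$.

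Passing to the limit in the increments of $r_{nj}$ gives, for $0<s<t<\tau_0$,

$$E[1_{B_j}Y(s)\{(\gamma\alpha)(X\wedge t,Z)-(\gamma\alpha)(s,Z)\}]=\langle g,1_{B_j}1_{(s,t]}\rangle .$$

By (2.1) and Lemma 5.2, $(\gamma\alpha)(t,z)-(\gamma\alpha)(s,z)=\int_s^tg\alpha$ for $0<s<t<\tau(z)$ and almost all $z$. In particular, $L(z)=\lim_{s\downarrow0}(\gamma\alpha)(s,z)$ exists when $\tau(z)>0$.

The limit of (5.1) gives

$$E[1_{B_j}Y(s)|(\gamma\alpha)(s,Z)|]\le2\|g\|\,Q((0,s]\times B_j)^{1/2}.$$

The right side tends to zero as $s\downarrow0$, so $L=0$ by Fatou's lemma. Thus (2.2) holds with $\gamma_g=\gamma$. Since $\gamma_g$ is unique, the whole sequence converges. $\square$

## 6. Proof of Proposition 2.1

### 6.1. Existence and consistency

The process $\mathbb P_1U_{jt}(\theta_0,\Gamma_0)$ is a martingale in $t$ with variance at most $1/m$. Once $\theta_0\in\Theta_k$, its variance is at most $k^{-10}/m$ for $t\le2x_k$. By Kolmogorov's inequality, outside an event of probability at most $2/k$ we have, for all $j\le k$,

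$$\sqrt m\,|\mathbb P_1U_{jt}(\theta_0,\Gamma_0)|\le\begin{cases}k^{-4}&\text{if }t\le2x_k,\\ k&\text{otherwise.}\end{cases}\tag{6.1}$$

Let $G(t)$ be the largest time of the first subsample not exceeding $t$, or $0$ if there is none. Then $\mathbb P_1U_{jt}(\theta_0,G)=\mathbb P_1U_{j,G(t)}(\theta_0,\Gamma_0)$, so $(\theta_0,G)$ is admissible under (6.1).

Fix a sample path on which $\mathbb P_1$ is consistent, and a sequence of $n$ along which (6.1) holds. It suffices to prove (i)–(iii) for large $n$ in this sequence.

By its definition, $\tilde\theta$ stays in the first $\Theta_l$ that contains $\theta_0$. By Helly's theorem, every subsequence has a further subsequence along which $\tilde\theta\to\theta_*\in\Theta$ and $\tilde\Gamma\to\Gamma_*$ pointwise in $[0,\infty]$. Admissibility gives

$$\mathbb P_1[1_{B_j}Y(t)A(\tilde\Gamma(t),\tilde\theta,Z)]\le1+o(1).$$

Hence $\Gamma_*$ is finite on $[0,\tau_0)$, by Condition 2.1(iii). Taking limits in (2.5), we obtain

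$$E[1_{B_j}A(\Gamma_*(X\wedge t),\theta_*,Z)]=E[1_{B_j}A(X\wedge t,Z)],\qquad t<\tau_0 .$$

The right side is continuous in $t$, whereas a jump of $\Gamma_*$ would make the left side jump for some $j$. So $\Gamma_*$ is continuous. Lemma 5.2 and Condition 2.2(ii) now give $\theta_*=\theta_0$ and $\Gamma_*(t)=t$. Thus $\tilde\theta\to\theta_0$ and, by monotonicity, $\tilde\Gamma(t)\to t$ locally uniformly on $[0,\tau_0)$.

### 6.2. Part (i)

Put $D(t,z)=A(\tilde\Gamma(t),\tilde\theta,z)-A(t,\tilde\theta,z)$. Its sign does not depend on $z$, and

$$\begin{aligned}\mathbb P_1[1_{B_j}D(X\wedge t,Z)]={}&\mathbb P_1U_{jt}(\theta_0,\Gamma_0)-\mathbb P_1U_{jt}(\tilde\theta,\tilde\Gamma)\\&-\mathbb P_1[1_{B_j}\{A(X\wedge t,\tilde\theta,Z)-A(X\wedge t,Z)\}].\end{aligned}\tag{6.2}$$

Suppose that $d_n=|\tilde\theta-\theta_0|>k^2m^{-1/2}$ along a subsequence. We may assume that $(\tilde\theta-\theta_0)/d_n\to a$, where $|a|=1$.

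Write $D/d_n=\gamma_n\alpha_n$, where $\gamma_n(t)=\{\tilde\Gamma(t)-t\}/d_n$ and $\alpha_n(t,z)$ is the average of $\alpha(\cdot,\tilde\theta,z)$ between $t$ and $\tilde\Gamma(t)$. (At $t=0$, put $\alpha_n=1$.) By Section 6.1, $\alpha_n\to\alpha$ in the sense of Lemma 5.3.

After division by $d_n$, the first two terms on the right of (6.2) are at most $1/k$ each. The last term converges to $\langle-a^T\dot\ell,1_{B_j}1_{(0,t]}\rangle$, locally uniformly in $t$. Lemma 5.3, with $S_n=[0,\infty)$, gives $a^T\dot\ell\in\mathcal T$. This contradicts Condition 2.2(iii).

### 6.3. Parts (ii) and (iii)

Note that $\Lambda>k$. For $t\le k+1$, part (i) bounds (6.2) in absolute value by $3\Lambda^3m^{-1/2}$. Applying Lemma 5.1 and summing over $j\le k$, we get

$$\mathbb P_1[1_{\bar B}Y(t)|D(t,Z)|]\le6\Lambda^4m^{-1/2}.$$

Suppose also that $\mathbb P_1[1_{\bar B}Y(t)]\ge1/k$. Since $\alpha\ge1/\Lambda$ on $[x_k/2,k+1]$, the segment joining $t$ to $\tilde\Gamma(t)$ meets this interval in a set of length at most $6\Lambda^6m^{-1/2}$. This length is $o(x_k)$ by (2.4). Hence, if either $t$ or $\tilde\Gamma(t)$ lies in $[x_k,k]$, then

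$$|\tilde\Gamma(t)-t|\le6\Lambda^6m^{-1/2}.$$

The same length bound at $t=k+1$ shows that $I$ contains no point beyond $k+1$. Finally, $\mathbb P_1[1_{\bar B}Y(b)]\ge1/k$ for large $n$. These facts prove (ii).

Part (ii) gives $s_0<2x_k$ and $\tilde\Gamma(s_0)<2x_k$. For $t\le s_0$, the right side of (6.2) is therefore at most $(2k^{-4}+k^{-8})m^{-1/2}$ in absolute value. Lemma 5.1 yields

$$\mathbb P_1[1_{\bar B}Y(s_0)|D(s_0,Z)|]\le6k^{-3}m^{-1/2}.$$

Since $\Lambda\omega_k(n^{-1/4})\to0$, we have $D(s_0,z)=\{1+o(1)\}\tilde\alpha(s_0,z)\{\tilde\Gamma(s_0)-s_0\}$ uniformly on $\bar B$. This proves (iii). $\square$

## 7. Proof of Proposition 2.2

We work on the event of Proposition 2.1. Call a random sequence *negligible* if it is $o_P(\Lambda^{-r})$ for every $r$. By (2.4), $\omega_k(n^{-1/4})$ and $n^{1/4}m^{-1/2}$ are negligible.

### 7.1. Uniform approximations

Define $D_u$ and $V_{js}(u)$ like $\tilde D_u$ and $\tilde V_{js}(u)$, with $(\theta_0,\Gamma_0)$ in place of $(\tilde\theta,\tilde\Gamma)$. Put $|u|=|a|+\sup_I|\gamma|$. Proposition 2.1 gives

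$$\sup_{I\times\bar B}|\tilde D_u-D_u|\le|u|\,\omega_k(n^{-1/4}).\tag{7.1}$$

We use the standard maximal inequality

$$E\sup_s|(\mathbb P_i-P)Y(s)F|\le C_0m^{-1/2}\sup|F|,\tag{7.2}$$

valid for a fixed bounded function $F$ of an observation, with $C_0$ universal.

Apply (7.2) to $1_B(Z)$, $1_B(Z)\alpha(x,Z)$ and $1_B(Z)\dot A(x,Z)$. Here $B$ is one of $B_1,\dots,B_k,\bar B$, and $x$ runs through a grid of mesh $n^{-1/4}$ in $[x_k/2,k+1]$. Sum the bounds, and use $\omega_k$ between grid points. It follows that, for $i=1,2,3$,

$$\sup_{B,s,x}|(\mathbb P_i-P)1_B(Z)Y(s)f(x,Z)|\ \text{ is negligible},\qquad f=1,\ \alpha,\ \dot A.\tag{7.3}$$

Since $\bar\alpha\ge\Lambda^{-2}$, replacing $\mathbb P_1$ by $\mathbb P_2$ or $P$, or $\tilde\alpha$ by $\alpha$, in the definition of $\bar\alpha$ multiplies it by $1+o_P(1)$.

Now let $u$ depend on the first subsample only, and write

$$V_{js}(u)=1_{B_j}[\{Y(s_0)-Y(s)\}D_u(X,Z)+Y(s)D_u(s,Z)-Y(s_0)D_u(s_0,Z)].$$

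Apply (7.2), conditionally on the first subsample, to the first term. Apply (7.3) to the other two. Together with (7.1), this shows that

$$\max_{j\le k}\sup_{s\in I}\big\{|\mathbb P_2\tilde V_{js}(u)-PV_{js}(u)|+|(\mathbb P_3-P)V_{js}(u)|\big\}\le|u|\,\xi_n,\tag{7.4}$$

where $\xi_n$ is negligible. Finally, (7.2) with $F=\delta1_{B_i\cap B_j}(Z)$ gives, uniformly in $w$,

$$\big|\mathbb P_2[\delta h_w^2]-\|h_w\|^2\big|\le\Big(\sum|w_{js}|\Big)^2\xi_n',\tag{7.5}$$

where $\xi_n'$ is negligible.

### 7.2. The value of the program

We claim that, for each $\nu>\|h_\psi\|$, with probability tending to one the constraint (2.7) is feasible and $\mathcal N(\hat w,\hat c)\le\nu$.

Suppose not. Passing to subsequences, we find a sample path on which the claim fails for all $n$ considered, $\mathbb P_2$ is consistent, the bounds of Proposition 2.1 eventually hold for each $b<\tau_0$, and the above approximations to $\bar\alpha$ hold.

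The functionals on the left of (2.7) with $\mathcal N(w,c)\le\nu$ form a compact, convex, symmetric set that does not contain $\psi$. By separation, there is $u_n=(a_n,\gamma_n)$ such that $\psi(u_n)=\nu$ and

$$\Big|\sum w_{js}\mathbb P_2\tilde V_{js}(u_n)+c\,\bar\alpha\,\gamma_n(s_0)\Big|\le\mathcal N(w,c)\quad\text{for all }(w,c).\tag{7.6}$$

Put $\lambda_n=1/\max(1,|a_n|)$. We may assume that $\lambda_n\to\lambda$ and $\lambda_na_n\to a$.

Let $R_{nj}(s)=\lambda_n\mathbb P_2\tilde V_{js}(u_n)$, so that $R_{nj}(s_0)=0$. Taking one or two nonzero coefficients in (7.6) gives, for $s<t$ in $S$,

$$\bar\alpha|\gamma_n(s_0)|\le1/k,\qquad|R_{nj}(t)-R_{nj}(s)|\le\{\mathbb P_2[\delta1(s<X\le t)]\}^{1/2}+2/k .$$

The time marginal of $Q$ has no atoms. Along a further subsequence, each $R_{nj}$ therefore converges, locally uniformly on $[0,\tau_0)$, to a continuous function $R_j$.

For every fixed finite linear combination, (7.6) gives in the limit

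$$\Big|\sum w_{js}R_j(s)\Big|\le\lambda\Big\|\sum w_{js}1_{B_j}1_{(0,s]}\Big\|.$$

By the Riesz theorem, $R_j(s)=\langle f,1_{B_j}1_{(0,s]}\rangle$ for some $f$ with $\|f\|\le\lambda$.

The part of $R_{nj}(s)$ that involves $a_n$ converges locally uniformly to $\langle a^T\dot\ell,1_{B_j}1_{(0,s]}\rangle$. This follows from (7.1), $s_0\to0$ and Condition 2.1(ii). Moreover, for large $n$,

$$|\gamma_n(s_0)|\,\mathbb P_2[1_{B_j}Y(s_0)\tilde\alpha(s_0,Z)]\le2/k .$$

Thus Lemma 5.3 applies to $\lambda_n\gamma_n$ and $\tilde\alpha$, with $g=f-a^T\dot\ell$. It gives $g\in\mathcal T$ and $\lambda_n\psi(u_n)\to\psi(a,\gamma_g)$.

If $\lambda=0$, then $|a|=1$ and $f=0$, so $a^T\dot\ell\in\mathcal T$. This is excluded by Condition 2.2(iii). If $\lambda>0$, then

$$\lambda\nu=\psi(a,\gamma_g)=\langle h_\psi,f\rangle\le\lambda\|h_\psi\|,$$

which contradicts the choice of $\nu$. The claim follows.

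Writing $\hat h=h_{\hat w}$ and using (7.5), we conclude that

$$|\hat c|+\sum|\hat w_{js}|=O_P(k),\qquad\|\hat h\|\le\|h_\psi\|+o_P(1).\tag{7.7}$$

### 7.3. Convergence of the weights

Write $h_\psi=a_*^T\dot\ell+g_*$ with $g_*\in\mathcal T$, and put $u_*=(a_*,\gamma_{g_*})$. Then $\psi(u_*)=\|h_\psi\|^2$ and $D_{u_*}(t,z)=\int_0^th_\psi\alpha$ for $t<\tau(z)$. By (2.1),

$$\sum\hat w_{js}PV_{js}(u_*)=\langle\hat h,h_\psi\rangle .$$

From (2.3), (7.3) and the choice of $x_k$, we obtain $|u_*|=O_P(\Lambda^2)$ and $\bar\alpha|\gamma_{g_*}(s_0)|=O_P(k^{-5})$. Hence (2.7), (7.4) and (7.7) give

$$\langle\hat h,h_\psi\rangle=\psi(u_*)-\hat c\,\bar\alpha\,\gamma_{g_*}(s_0)+o_P(1)=\|h_\psi\|^2+o_P(1).$$

Combined with the norm bound in (7.7), this proves $\|\hat h-h_\psi\|\to_P0$. Consistency of the variance estimate follows from (7.5).

### 7.4. The expansion

Put $\tilde u=(\tilde\theta-\theta_0,\tilde\Gamma-\Gamma_0)$ and $\Delta(t,z)=A(\tilde\Gamma(t),\tilde\theta,z)-A(t,z)$. Proposition 2.1 gives $|\tilde u|=O_P(\Lambda^7n^{-1/2})$. By the mean value theorem,

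$$\sup_{I\times\bar B}|\Delta-D_{\tilde u}|\le|\tilde u|\,\omega_k(n^{-1/4}).$$

We also have the exact identity

$$(U_{js}-U_{js_0})(\tilde\theta,\tilde\Gamma)=\int1_{B_j}1_{(s_0,s]}\,dM-1_{B_j}Y(s_0)\{\Delta(X\wedge s,Z)-\Delta(s_0,Z)\}.$$

Substitute it into (2.8), and use (7.4), (7.7) and then (2.7):

$$\begin{aligned}\hat\psi-\psi(\theta_0,\Gamma_0)&=\psi(\tilde u)+\mathbb P_3\!\int\hat h\,dM-\sum\hat w_{js}\mathbb P_2\tilde V_{js}(\tilde u)+o_P(n^{-1/2})\\&=\mathbb P_3\!\int\hat h\,dM+\hat c\,\bar\alpha\,\{\tilde\Gamma(s_0)-s_0\}+o_P(n^{-1/2}).\end{aligned}$$

By Proposition 2.1(iii), the term containing $\hat c$ is $O_P(k^{-2}m^{-1/2})=o_P(n^{-1/2})$.

Given the first two subsamples, $\mathbb P_3\int(\hat h-h_\psi)dM$ has mean zero and variance $\|\hat h-h_\psi\|^2/(n-2m)$. It is therefore $o_P(n^{-1/2})$. Since $m/n\to0$, (2.9) follows. $\square$

## 8. Proof of Proposition 2.3

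Put $\epsilon=n^{-1/2}$ and $\mathcal H=L_2(y(t,z)\,dt\,\mu(dz))$. We use two facts.

First, failure hazards $\alpha(1+e_n)^2$ have score $f$ whenever $e_n/\epsilon\to f/2$ in $L_2(Q)$. Indeed, $\max_i\delta_i|e_n(X_i,Z_i)|\to_P0$, so the log likelihood ratio equals

$$2\sum_i\int e_n\,dM_i-\{1+o_P(1)\}\sum_i\delta_ie_n^2(X_i,Z_i)-\sum_i\int Y_ie_n^2\alpha\,dt.$$

Each of the last two sums tends in probability to $\|f\|^2/4$.

Second, if two sequences have the same score, the total variation distance between their $n$-fold products tends to zero. This follows from Scheffé's argument, since the limiting likelihood ratio has mean one.

### 8.1. Perturbations of the transformation

For an absolutely continuous increasing bijection $\Gamma_n$ of $[0,\infty)$ with $\Gamma_n(t)\le t$, put

$$S_n\zeta(t,z)=\zeta(\Gamma_n(t),z)\,\Gamma_n'(t)^{1/2}.$$

Because $y$ is nonincreasing in $t$, $S_n$ is a contraction of $\mathcal H$. Fix $\zeta\in\mathcal H$ and $g\in\mathcal T$ with $\rho=-\gamma_g\ge0$. We construct $\Gamma_n$ such that

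$$(S_n\sqrt\alpha-\sqrt\alpha)/\epsilon\to g\sqrt\alpha/2,\qquad S_n\zeta\to\zeta\quad\text{in }\mathcal H.\tag{8.1}$$

By a diagonal argument, the set of $g$ for which this is possible is closed. We may therefore replace $g$ by approximations.

*Reduction.* By (2.2), $g=0$ almost everywhere on $\{\rho=0\}$, and the restriction of $g$ to a component $(l,r)$ of $\{\rho>0\}$ belongs to $\mathcal T$. So we may assume that there are finitely many components.

On one component, use the coordinate $\sigma=\int dt/\rho$, with range $(\sigma_l,\sigma_r)$. Let $\chi$ vanish near $\sigma_l$, increase linearly in $\sigma$ to $1$, and then remain constant. Replacing $\rho$ by $\chi\rho$ replaces $g$ by $\chi g-\partial_\sigma\chi$. We show that this change can be made arbitrarily small in $L_2(Q)$.

If $\sigma_l=-\infty$, take a ramp of unit length far to the left. If $\sigma_l$ is finite, let $q$ be the density of the time marginal of $Q$ in the coordinate $\sigma$. Put $F(x)=\int_{\sigma_l}^{\sigma_l+x}q$, and let $\eta(x)$ be the norm of $g$ on the same range. As in (2.3),

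$$q=E[Y\rho\alpha]\le\eta(x)F(x)^{1/2}$$

on this range, and hence $F(x)\le\eta(x)^2x^2$. A ramp on $[\sigma_l+x,\sigma_l+2x]$ then has $\|\partial_\sigma\chi\|^2\le4\eta(2x)^2$, which tends to zero with $x$.

Since the ramp is linear, $\int dt/(\chi\rho)$ diverges at the new left endpoint. We may thus assume that the components have disjoint closures, that their left endpoints are positive, and that $\sigma_l=-\infty$ on each.

*Construction.* On each component, let $\Phi_\epsilon$ be the map $\sigma\mapsto\sigma-\epsilon$. After multiplication of functions by $\sqrt\rho$, it acts on $L_2(y\,d\sigma\,d\mu)$ by translation. These translations $T_\epsilon$ form a strongly continuous contraction semigroup. By (2.2), the function $\varphi=\sqrt{\rho\alpha}$ satisfies $\partial_\sigma\varphi=-g\varphi/2$. Therefore

$$(T_\epsilon\varphi-\varphi)/\epsilon=\epsilon^{-1}\int_0^\epsilon T_x(g\varphi/2)\,dx\to g\varphi/2 .$$

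Take $\Gamma_n=\Phi_\epsilon$ on the components and $\Gamma_n(t)=t$ elsewhere. If $\sigma_r=\infty$, this is continuous at $r$. If $\sigma_r<\infty$, we modify it as follows.

Suppose first that $r<\infty$. On $[r,r+x_n]$, join $\Phi_\epsilon(r-)$ linearly to $r+x_n$. Choose $x_n\to0$ so fast that this time interval has $Q$-measure $o(\epsilon^2)$. Its contribution to $\|S_n\sqrt\alpha\|_{\mathcal H}^2$ is at most

$$E[Y(r)\{A(r,Z)-A(\Phi_\epsilon(r-),Z)\}]+o(\epsilon^2).$$

The expectation is zero if $r=\tau_0$. If $r<\tau_0$, then $\varphi$ vanishes at $\sigma_r$ whenever $y(r,z)>0$. The Cauchy–Schwarz inequality gives

$$\int_{\sigma_r-\epsilon}^{\sigma_r}\varphi^2\,d\sigma\le\epsilon^2\int_{\sigma_r-\epsilon}^{\sigma_r}(g\varphi/2)^2\,d\sigma,$$

and the expectation is $o(\epsilon^2)$.

If $r=\infty$, return to the identity in the same way at a point $r_n\to\infty$. Since $EA(X,Z)\le1$, we can choose $r_n$ so that $E[Y(r_n)A(X,Z)]=o(\epsilon^2)$, and this bounds the additional contributions.

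This proves the first assertion of (8.1). The second holds for functions with compact time support that avoids the endpoints of the components. It extends to all of $\mathcal H$ because the $S_n$ are contractions.

### 8.2. Part (i)

Let $f=a^T\dot\ell$ and $\zeta=f\sqrt\alpha/2$, and take $\Gamma_n$ as in (8.1). The laws $P_n'$ with hazard $(\sqrt\alpha+\epsilon\zeta)^2$ have score $f$. By Condition 2.3, their products are asymptotically equal in total variation to those with parameters $(\theta_0+\epsilon a,\Gamma_0)$.

Replacing $T$ by $\Gamma_n^{-1}(T)\ge T$ acts on an observation through a Markov kernel that does not depend on the failure law. A censored observation is left unchanged. For an uncensored one, we draw $C$ from its law given $Z$ and $C\ge X$, and censor $\Gamma_n^{-1}(X)$ at $C$.

Apply this kernel to both sequences; it does not increase total variation distance. The image of $P_n'$ has hazard $(S_n\sqrt\alpha+\epsilon S_n\zeta)^2$, which has score $f+g$ by (8.1). Hence $(\theta_0+\epsilon a,\Gamma_n)$ has score $f+g$ as well.

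Squaring in (8.1) and integrating gives

$$\epsilon^{-1}E[1_{B_j}Y(t)\{A(\Gamma_n(t),Z)-A(t,Z)\}]\to\gamma_g(t)E[1_{B_j}Y(t)\alpha(t,Z)].$$

Therefore $\{\Gamma_n(t)-t\}/\epsilon\to\gamma_g(t)$.

The scores obtained in this way form a convex cone. It spans $\mathcal S$, because every $g\in\mathcal T$ is the difference of $g1(\gamma_g<0)$ and $-g1(\gamma_g>0)$, both of which lie in the cone.

### 8.3. Parts (ii) and (iii)

We use Theorems 25.20 and 25.21 of van der Vaart [16], whose proofs use the paths only through the expansion (2.10). Suppose that the scores form a convex cone, and that a parameter is differentiable along these paths with an influence function in the closed span of the cone, of covariance $\Sigma$. The theorems state that every limit law of a regular estimator is a convolution with $N(0,\Sigma)$. They also state that the local asymptotic minimax risk under a subconvex loss is at least the risk of $N(0,\Sigma)$.

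By part (i), these theorems apply with influence functions $\int h_\psi\,dM$. By (2.9), our estimators have exactly these influence functions.

It remains to check regularity. Take any path in the model that is differentiable in quadratic mean and has $\sqrt n(\theta_n-\theta_0)\to a$. The censoring law and $\mu$ may now vary. Let $\int f\,dM$ be the projection of its score onto the space of such integrals.

For $t<\tau(z)$, the conditional cumulative hazard is the functional

$$\int_0^t\frac{P(X\in dv,\delta=1|z)}{P(X\ge v|z)}$$

of the observed law, and this functional is differentiable in total variation. Along subsequences and for almost all $z$, it follows that

$$\sqrt n\{A(\Gamma_n(t),\theta_n,z)-A(t,z)\}\to\int_0^tf\alpha .$$

Hence $g=f-a^T\dot\ell\in\mathcal T$ and $\sqrt n\{\Gamma_n(t)-t\}\to\gamma_g(t)$. The derivative of $\psi$ along the path is thus $\langle h_\psi,f\rangle$. Regularity follows from (2.9) and Le Cam's third lemma. This proves (ii).

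If $I_*$ is singular, then $-a^T\dot\ell=g_1-g_2$ for some $a\ne0$ and some $g_1,g_2\in\mathcal T$ with $\gamma_{g_1},\gamma_{g_2}\le0$. Part (i) gives two sequences with the same score $a^T\dot\ell+g_1=g_2$, whose Euclidean parameters differ by $a/\sqrt n$. Their products are asymptotically equal in total variation. The limit law of a regular estimator would then be invariant under translation by $a$, which is impossible. $\square$
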